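\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sd}{\mathsf d}
\newcommand{\cc}{\mathsf c}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\U}{\mathsf U}
\newcommand{\Prob}{\mathscr P}
\newcommand{\BE}{\mathsf{BE}_w}
\newcommand{\D}{\mathrm D}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
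\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\RI}{R}
\setlist[enumerate]{label=(\roman*)}
\allowdisplaybreaks

\begin{document}

\title[Weak Bakry--\'Emery condition in metric-measure spaces]{Weak Bakry--\'Emery curvature-dimension condition and equivalent entropic inequalities in metric-measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bakry--\'Emery condition, entropy, Wasserstein distance, Evolution Variational Inequality, log-Harnack inequality, Carnot group}

\begin{abstract}
We prove that the weak Bakry--\'Emery gradient estimate is equivalent to a weak Evolution Variational Inequality on every infinitesimally Hilbertian metric-measure space with the Sobolev-to-Lipschitz property. Stefani proved this for heat-smoothing unimodular groups. We also give a finite-dimensional version and find its exact range of validity on Carnot groups. As a consequence, the entropy is convex along curves whose action is optimal up to a constant factor.
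\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Riemannian and the non-smooth framework}

Let $(\sP_t)_{t\ge0}$ be the heat semigroup of a complete Riemannian manifold, let $(\sH_t)_{t\ge0}$ be its action on probability measures and let $\Gamma(f)=|\nabla f|^2$. The bound $\mathrm{Ric}\ge K$ is equivalent to the gradient estimate $\Gamma(\sP_tf)\le e^{-2Kt}\,\sP_t\Gamma(f)$, and also to the $K$-convexity of the entropy $\Ent$ along geodesics of the Wasserstein distance $W_2$, see~\cite{vRS05}. Ambrosio--Gigli--Savar\'e~\cite{AGS14b,AGS15} carried this equivalence over to metric-measure spaces. The link between the two sides is the Evolution Variational Inequality ($\mathsf{EVI}$) for the heat flow.

Erbar--Kuwada--Sturm~\cite{EKS15} added an upper bound $N$ on the dimension. For $K=0$, they showed that the Bakry--Ledoux estimate~\cite{BL06}
\[
\Gamma(\sP_tf)+\frac{2t}N\,(\Delta\sP_tf)^2\le\sP_t\Gamma(f)
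\]
corresponds to the concavity of $\U_N=e^{-\Ent/N}$ along geodesics.

\subsection{The sub-Riemannian framework}

These conditions fail on sub-Riemannian manifolds that are not Riemannian~\cite{J09,RS23}. What often remains true is the \emph{weak Bakry--\'Emery condition} $\BE(\cc,\infty)$,
\begin{equation}\label{i:BE}
\Gamma(\sP_tf)\le\cc^2(t)\,\sP_t\Gamma(f),
\end{equation}
where $\cc(t)$ need not tend to $1$ as $t\to0^+$. It was proved on the Heisenberg group in~\cite{DM05}, on Carnot groups in~\cite{M08} and on $\mathbb{SU}(2)$ in~\cite{BB09}. Very recently, Baudoin--Yang~\cite{BY26} obtained a stronger, first-power estimate on all compact sub-Riemannian manifolds, on all connected Lie groups and on many other spaces. By Kuwada duality~\cite{K10}, \eqref{i:BE} amounts to
\begin{equation}\label{i:K}
W_2(\sH_t\mu_0,\sH_t\mu_1)\le\cc(t)\,W_2(\mu_0,\mu_1).
\end{equation}

The entropic counterpart of~\eqref{i:BE} was found by Stefani~\cite[Theorem~5.16]{S22}. Set
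\[
\RI(t_0,t_1)=\int_0^1\cc^{-2}((1-s)t_0+st_1)\di s,\qquad \nu_i=\sH_{t_i}\mu_i,\quad i=0,1.
\]
He proved that~\eqref{i:BE} is equivalent to the \emph{weak $\mathsf{EVI}$}
\begin{equation}\label{i:EVI}
\frac12\,W_2^2(\nu_0,\nu_1)-\frac{W_2^2(\mu_0,\mu_1)}{2\RI(t_0,t_1)}\le(t_1-t_0)\big(\Ent(\nu_0)-\Ent(\nu_1)\big)
\end{equation}
and to a heated form of displacement convexity. His theorem requires the space to be a locally compact unimodular group with a left-invariant distance. It also requires a \emph{heat-smoothing} property, namely that the slope and the minimal weak gradient of $\sP_tf$ agree. The group is used to regularize curves of measures by convolution, since regularizing by the heat flow would cost a factor $\cc(0^+)$ in speed. In~\cite[Section~1.4]{S22} it is asked whether the equivalence holds beyond groups, and whether~\eqref{i:BE} has a dimensional refinement on sub-Riemannian manifolds. To our knowledge, both questions have remained open.

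\subsection{Weak \texorpdfstring{$\mathsf{RCD}$}{RCD} spaces without a group structure}

We answer both questions. Theorem~\ref{t:main} gives Stefani's equivalence, with the same constants, on every infinitesimally Hilbertian space with the Sobolev-to-Lipschitz property. No group structure, local compactness or heat-smoothing is needed, and the volume growth bound assumed in~\cite{S22} follows from~\eqref{i:BE}. The Sobolev-to-Lipschitz property cannot be omitted (Remark~\ref{r:SL}).

Theorem~\ref{t:dim} is the finite-dimensional version, for a constant $\cc=C$. The estimate
\begin{equation}\label{i:BEN}
C^{-2}\,\Gamma(\sP_tf)+\frac{2t}N\,(\Delta\sP_tf)^2\le\sP_t\Gamma(f)
\end{equation}
is equivalent to
\begin{equation}\label{i:EVIN}
\frac12\,W_2^2(\nu_0,\nu_1)-\frac{C^2}2\,W_2^2(\mu_0,\mu_1)\le Nt_0\left(1-\frac{\U_N(\nu_1)}{\U_N(\nu_0)}\right)+Nt_1\left(1-\frac{\U_N(\nu_0)}{\U_N(\nu_1)}\right).
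\end{equation}
For $C=1$ this is a two-time form of the $\mathsf{EVI}$ of~\cite{EKS15}, related to the contraction estimates of~\cite{BGGK18}. If~\eqref{i:BE} holds with constant $\cc$, then finite $C$ and $N$ as in~\eqref{i:BEN} exist exactly when the measure is doubling (Theorem~\ref{t:doub}). On a Carnot group $\G$, \eqref{i:BEN} holds \emph{if and only if} $C\ge C_\G$ and $N\ge Q$, where $C_\G$ is the best constant in~\eqref{i:BE} and $Q$ is the homogeneous dimension (Theorem~\ref{t:carnot}).

We then remove the heat flow from the convexity statement (Theorem~\ref{t:quasi}). Under~\eqref{i:BEN}, the endpoints of a geodesic with finite entropy at both ends are also joined by a curve $(\nu_s)$ such that
\[
\int_0^1|\dot\nu_s|^2\di s\le C^2\,W_2^2(\nu_0,\nu_1)\qquad\text{and}\qquad s\mapsto\U_N(\nu_s)\ \text{is concave}.
\]
This is a purely Lagrangian property, and for $C=1$ it is the entropic curvature-dimension condition. For $C>1$ it does not imply~\eqref{i:BE}, see Remark~\ref{r:cone}.

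Here is the idea behind~\eqref{i:EVI}. Instead of regularizing curves of measures, we work with functions. Let $\lambda=t_1-t_0>0$. Wang's interpolation argument~\cite{W11}, started at time $t_0$, gives
\[
2\lambda\big(\sP_{t_1}(\log f)(y)-\sP_{t_0}(\log\sP_\lambda f)(x)\big)\le\frac{\sd^2(x,y)}{2\RI(t_0,t_1)}.
\]
We integrate this against an optimal plan and choose $f^2=e^{Q_1\varphi/\lambda}\,\frac{\mathrm d\nu_1}{\mathrm d\m}$, where $Q_s$ is the Hopf--Lax semigroup. The integrated maximum principle~\cite{G94}, which needs no curvature assumption, gives $\int(\sP_\lambda f)^2e^{-\varphi/\lambda}\di\m\le1$. The dual formulas for $W_2$ and $\Ent$ then yield~\eqref{i:EVI}.

The second half of this argument is a dual form of the known comparison between $W_2$ and the Schr\"odinger cost, see~\cite{GLR17}. Under classical curvature bounds, dual and entropic-cost proofs of the $\mathsf{EVI}$ appear in~\cite{AES16,BGL15,R19}. The device of moving each point of a curve along the flow for its own time is used in~\cite{DS08,EKS15,MTV23}. In Theorem~\ref{t:quasi} we choose that time by means of a concave envelope.

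\subsection{Organization of the paper}

Section~\ref{s:pre} collects the known facts we use. Section~\ref{s:har} contains the log-Harnack inequality and the passage from it to the entropy. The equivalence theorems and the convexity result are proved in Section~\ref{s:ent}. Section~\ref{s:app} deals with Carnot groups and sub-Riemannian manifolds.

\section{Preliminaries}\label{s:pre}

\subsection{Main assumptions}

We refer to~\cite{AGS14,AGS15} and~\cite[Section~2]{S22} for the calculus on metric-measure spaces. We write $|\D f|$ for the slope, $|\D^*f|$ for the asymptotic Lipschitz constant and $|\nabla f|$ for the minimal weak gradient. With the labels of~\cite{S22}, \emph{we always assume} that $X$ has more than one point and that:
\begin{itemize}
\item[(P.1)] $(X,\sd)$ is a complete and separable metric space;
\item[(P.2)] $\m$ is a Borel measure with full support, finite on bounded sets;
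\item[(P.4)] the Cheeger energy is a quadratic form, with domain $W^{1,2}$;
\item[(P.5)] each $f\in W^{1,2}$ with $|\nabla f|\le L$ $\m$-a.e.\ has an $L$-Lipschitz representative.
\end{itemize}
The space is called \emph{admissible} if, in addition,
\begin{itemize}
\item[(P.3)] $\m(B_r(x_0))\le Ae^{Br^2}$ for some $x_0\in X$, some $A,B>0$ and all $r>0$.
\end{itemize}
We denote by $\Gamma(f)=|\nabla f|^2$, $\Delta$ and $\sP_t=e^{t\Delta}$ the carr\'e du champ, the Laplacian and the heat semigroup.

The space $(X,\sd)$ is a length space~\cite[Proposition~2.2]{S22}. For bounded Lipschitz $f\in W^{1,2}$ we have $|\nabla f|\le|\D f|$ a.e. Conversely, by~\cite[Proposition~3.11]{AGS15}, if $f\in C_b(X)\cap W^{1,2}$ and $G\in C_b(X)$, then
\begin{equation}\label{e:slope}
|\nabla f|\le G\ \ \m\text{-a.e.}\quad\Longrightarrow\quad|\D f|\le G\ \text{ everywhere}.
\end{equation}
If $w$ and $w'$ are $L$-Lipschitz, averaging on a ball gives
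\begin{equation}\label{e:equi}
|w(x)-w'(x)|\le2Lr+\m(B_r(x))^{-1/2}\,\|w-w'\|_{L^2}.
\end{equation}
Hence equi-Lipschitz functions converging in $L^2$ converge pointwise, and an $L^2$-continuous curve $s\mapsto w_s$ of equi-Lipschitz functions is jointly continuous in $(s,x)$.

\subsection{Wasserstein space and entropy}

Let $\varphi$ be Lipschitz with bounded support, and let $Q_s\varphi(x)=\inf_y\big(\varphi(y)+\sd^2(x,y)/2s\big)$, with $Q_0\varphi=\varphi$. On $[0,1]\times X$ this function is Lipschitz with bounded support, and its right derivative in $s>0$ is $-\frac12|\D Q_s\varphi|^2$, see~\cite[Section~2.3]{S22}. Kantorovich duality reads
\begin{equation}\label{e:kant}
\frac12\,W_2^2(\nu_0,\nu_1)=\sup_\varphi\left(\int Q_1\varphi\di\nu_1-\int\varphi\di\nu_0\right).
\end{equation}
For a Lipschitz curve $(\mu_s)$ in $\Prob_2(X)$ and $f\in\Lip_b(X)$, Lisini's theorem gives (see~\cite[Lemma~3.19]{S22})
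\begin{equation}\label{e:lis}
\left|\int f\di\mu_1-\int f\di\mu_0\right|\le\int_0^1\left(\int|\D f|^2\di\mu_s\right)^{1/2}|\dot\mu_s|\di s.
\end{equation}

In an admissible space, the entropy is $\Ent(\rho\m)=\int\rho\log\rho\di\m$, with $\Ent=+\infty$ on measures that are not absolutely continuous. It is lower semicontinuous on $\Prob_2(X)$ and never equals $-\infty$. We set $\U_N=e^{-\Ent/N}$ for $N<\infty$, and $\U_\infty=-\Ent$. By Jensen's inequality, for $\nu\in\Dom(\Ent)$ and bounded $w\ge0$,
\begin{equation}\label{e:gibbs}
\int\log w\di\nu\le\Ent(\nu)+\log\int w\di\m.
\end{equation}
The formula $\sH_t(\rho\m)=(\sP_t\rho)\m$ defines a semigroup on $\Dom(\Ent)$ along which the entropy does not increase~\cite[Lemmas~3.10 and~4.1]{S22}.

\subsection{The \texorpdfstring{$\BE(\cc,N)$}{BEw(c,N)} condition}

Let $\cc\colon[0,\infty)\to(0,\infty)$ be a Borel function with $\cc(0)=1$, such that $\cc$ and $1/\cc$ are bounded on bounded sets.

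\begin{definition}[$\BE(\cc,N)$ condition]
Let $N\in(0,\infty]$. The space satisfies $\BE(\cc,N)$ if, for all $f\in W^{1,2}$ and $t>0$,
\[
\cc^{-2}(t)\,\Gamma(\sP_tf)+\frac{2t}N\,(\Delta\sP_tf)^2\le\sP_t\Gamma(f)\qquad\m\text{-a.e.}
\]
We write $\BE(C,N)$ when $\cc(t)=C\ge1$ for all $t>0$.
\end{definition}

Clearly $\BE(\cc,N)$ implies $\BE(\cc,\infty)$. Combine the latter with the identity $\sP_t(g^2)-(\sP_tg)^2=2\int_0^t\sP_s\Gamma(\sP_{t-s}g)\di s$ of~\cite[Lemma~2.1]{AGS15} and with (P.5). This gives, without using (P.3),
\begin{equation}\label{e:feller}
\Lip(\sP_tg)\le\big(2t\RI(0,t)\big)^{-1/2}\,\|g\|_{L^\infty}\qquad\text{for } g\in L^2\cap L^\infty,\ t>0.
\end{equation}
For such $g$, the symbol $\sP_tg$ always denotes the Lipschitz representative.

The next statement gathers Proposition~3.13, Theorem~3.16, Corollary~3.21, Lemma~4.3 and Theorem~4.4 of~\cite{S22}, none of which involves a group.

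\begin{proposition}[Dual heat semigroup]\label{p:known}
An admissible space satisfies $\BE(\cc,\infty)$ if and only if~\eqref{i:K} holds on $\Dom(\Ent)$. In this case $(\sH_t)$ extends to a semigroup on $\Prob_2(X)$ satisfying~\eqref{i:K}, and $t\mapsto\sH_t\mu$ is continuous on $[0,\infty)$. Moreover, for $t>0$ and $\mu\in\Prob_2(X)$, we have $\sH_t\mu\in\Dom(\Ent)$, $\sH_t\mu=\int\sH_t\delta_x\di\mu(x)$, and $\int g\di\sH_t\mu=\int\sP_tg\di\mu$ for all $g\in L^2\cap L^\infty$.
\end{proposition}

\begin{lemma}[Continuity of the entropy]\label{l:cont}
In an admissible $\BE(\cc,\infty)$ space, the map $t\mapsto\Ent(\sH_t\mu)$ is continuous from $[0,\infty)$ to $(-\infty,+\infty]$ for every $\mu\in\Prob_2(X)$.
\end{lemma}

\begin{proof}
Lower semicontinuity follows from Proposition~\ref{p:known}. For upper semicontinuity, the semigroup property allows us to assume $\mu=\rho\m\in\Dom(\Ent)$. By Jensen's inequality, $\sP_t\rho\log\sP_t\rho\le\sP_t\big((\rho\log\rho)^+\big)$. Both $\sP_t\rho$ and the right-hand side are continuous in $L^1$ as functions of $t$. We conclude by applying Fatou's lemma to the difference of the two sides, along a.e.\ convergent subsequences.
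\end{proof}

\section{Log-Harnack inequality and integrated maximum principle}\label{s:har}

\subsection{A two-time log-Harnack inequality}

In this section we fix $\lambda>0$ and a function $\eta\in C^1([0,1];(0,\infty))$, and we set
\[
R_\eta=\int_0^1\cc^{-2}(\eta(s))\di s,\qquad K_\eta=\frac N4\int_0^1\frac{(\dot\eta(s)-\lambda)^2}{\eta(s)}\di s.
\]
If $N=\infty$, we require $\dot\eta\equiv\lambda$ and we put $K_\eta=0$.

\begin{proposition}[Two-time log-Harnack inequality]\label{p:har}
Assume $\BE(\cc,N)$. If $f\in L^2\cap L^\infty$ is non-negative and $x,y\in X$, then
\begin{equation}\label{e:har}
2\lambda\Big(\sP_{\eta(1)}\big(\log(1+f)\big)(y)-\sP_{\eta(0)}\big(\log(1+\sP_\lambda f)\big)(x)\Big)\le\frac{\sd^2(x,y)}{2R_\eta}+K_\eta.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: reduction}. The functions $f^k=k\int_{1/k}^{2/k}\sP_rf\di r$ satisfy $0\le f^k\le\|f\|_{L^\infty}$ and converge to $f$ in $L^2$. They are Lipschitz by~\eqref{e:feller}, and $\Delta f^k=k(\sP_{2/k}f-\sP_{1/k}f)$ is bounded. By~\eqref{e:feller} and~\eqref{e:equi}, inequality~\eqref{e:har} passes to the limit as $k\to\infty$. So we may assume that $f\in\Dom(\Delta)$ and that $\Delta f$ and $\Gamma(f)$ are bounded.

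\smallskip
\textit{Step 2: interpolation}. For $s\in[0,1]$, let $f_s=\sP_{\lambda(1-s)}f$ and $u_s=2\lambda\log(1+f_s)$. The curve $s\mapsto f_s$ is $C^1$ in $L^2$ and continuous in $\Dom(\Delta)$. The functions $\Delta f_s$ are uniformly bounded, and so are the functions $\Gamma(f_s)$, by $\BE(\cc,\infty)$. By the chain rule, $u_s\in\Dom(\Delta)$, the curves $u_s$, $\Delta u_s$, $\Gamma(u_s)$ are bounded in $L^\infty$ and continuous in $L^2$, and
\[
\partial_su_s=-\lambda\Delta u_s-\tfrac12\,\Gamma(u_s)\qquad\text{in }L^2.
\]
Define
\[
v_s=\sP_{\eta(s)}u_s,\qquad a_s=\sP_{\eta(s)}\Delta u_s=\Delta v_s,\qquad g_s=\sP_{\eta(s)}\Gamma(u_s).
\]
Since $\min\eta>0$, by~\eqref{e:feller} and~\eqref{e:equi} these functions are bounded, equi-Lipschitz in space and jointly continuous on $[0,1]\times X$. Therefore the identity
\begin{equation}\label{e:v1}
\partial_sv_s=(\dot\eta-\lambda)\,a_s-\tfrac12\,g_s,
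\end{equation}
which holds in $L^2$, holds at every point, as one sees from its integrated form. By $\BE(\cc,N)$ and~\eqref{e:slope}, at every point we also have
\begin{equation}\label{e:v2}
\cc^{-2}(\eta)\,|\D v_s|^2\le g_s-\frac{2\eta}N\,a_s^2.
\end{equation}

\smallskip
\textit{Step 3: integration along a curve}. Let $\gamma\colon[0,1]\to X$ be a Lipschitz curve from $x$ to $y$. The function $G(s)=v_s(\gamma_s)$ is Lipschitz, and
\[
G(s+h)-G(s)=(v_{s+h}-v_s)(\gamma_{s+h})+v_s(\gamma_{s+h})-v_s(\gamma_s).
\]
We evaluate all functions at $\gamma_s$ and use the joint continuity of $\partial_sv_s$, then \eqref{e:v1}, \eqref{e:v2} and Young's inequality. For a.e.\ $s$ we get
\begin{align*}
G'(s)&\le(\dot\eta-\lambda)\,a_s-\tfrac12\,g_s+|\D v_s|\,|\dot\gamma_s|\\
&\le(\dot\eta-\lambda)\,a_s-\frac\eta N\,a_s^2+\frac{\cc^2(\eta)}2\,|\dot\gamma_s|^2
\le\frac{N(\dot\eta-\lambda)^2}{4\eta}+\frac{\cc^2(\eta)}2\,|\dot\gamma_s|^2,
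\end{align*}
where the first term in the last expression is absent if $N=\infty$. Given $\ell>\sd(x,y)$, the length property provides a curve $\gamma$ with $|\dot\gamma_s|\le\ell\,\cc^{-2}(\eta(s))/R_\eta$ for a.e.\ $s$. Then $G(1)-G(0)\le K_\eta+\ell^2/2R_\eta$. Letting $\ell\downarrow\sd(x,y)$ gives~\eqref{e:har}.
\end{proof}

The next consequence shows that (P.3) is redundant. For $\cc(t)=e^{-Kt}$, the role of this assumption is studied in~\cite{P26}.

\begin{corollary}[Volume growth]\label{c:growth}
Every $\BE(\cc,\infty)$ space is admissible.
\end{corollary}

\begin{proof}
Let $E$ be a ball and $w=\sP_2\chi_E\ge0$. Since $\sP_2$ is injective on $L^2$, there is $y$ with $w(y)>0$. Apply~\eqref{e:har} with $\lambda=1$, $\eta(s)=1+s$ and $f=\chi_E/\eps$. Since $\log(1+r)\le r$, we obtain
\[
w(y)\log(1+1/\eps)\le\frac{w(x)}\eps+\frac{\sd^2(x,y)}{4R_\eta}\qquad\text{for all }x\in X,\ \eps>0.
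\]
This forces $w(x)>0$. The choice $\eps=w(x)$ then gives $w(x)\ge\exp\big(-(1+r^2/4R_\eta)/w(y)\big)$ on $B_r(y)$. As $\int w\di\m\le\m(E)$, (P.3) follows.
\end{proof}

\subsection{From the log-Harnack inequality to the entropy}

The following lemma involves no curvature assumption.

\begin{lemma}[Dual estimate]\label{l:dual}
Let the space be admissible, $\nu_0,\nu_1\in\Dom(\Ent)$ and $M\in\R$. Assume that, for all non-negative $f\in L^2\cap L^\infty$,
\begin{equation}\label{e:dualhyp}
2\lambda\left(\int\log(1+f)\di\nu_1-\int\log(1+\sP_\lambda f)\di\nu_0\right)\le M.
\end{equation}
Then $\frac12W_2^2(\nu_0,\nu_1)+\lambda\big(\Ent(\nu_1)-\Ent(\nu_0)\big)\le M$.
\end{lemma}

\begin{proof}
Let $\varphi$ be Lipschitz with bounded support and $\varphi_s=Q_s\varphi$. Write $\nu_1=\rho\m$, fix $k\ge1$, and set
\[
f=e^{\varphi_1/2\lambda}\sqrt{\rho\wedge k}\in L^2\cap L^\infty,\qquad f_s=\sP_{\lambda(1-s)}f,\qquad J(s)=\int f_s^2\,e^{-\varphi_s/\lambda}\di\m.
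\]
The function $J$ is continuous on $[0,1]$. We compute its right derivative on $(0,1)$ by dominated convergence, integrate by parts and use $|\nabla\varphi_s|\le|\D\varphi_s|$:
\begin{align*}
\frac{\mathrm d^+J}{\mathrm ds}&=\int\left(-2\lambda f_s\,\Delta f_s+\frac{f_s^2}{2\lambda}\,|\D\varphi_s|^2\right)e^{-\varphi_s/\lambda}\di\m\\
&\ge\int\left(2\lambda\,\Gamma(f_s)-2f_s\,\Gamma(f_s,\varphi_s)+\frac{f_s^2}{2\lambda}\,\Gamma(\varphi_s)\right)e^{-\varphi_s/\lambda}\di\m\ge0.
\end{align*}
Hence $J(0)\le J(1)\le1$. By~\eqref{e:gibbs} with $w=f_0^2e^{-\varphi/\lambda}$,
\[
2\lambda\int\log f_0\di\nu_0\le\int\varphi\di\nu_0+\lambda\,\Ent(\nu_0).
\]
Now apply~\eqref{e:dualhyp} to $f/\eps$. The two terms $\log\eps$ cancel, and monotone convergence as $\eps\downarrow0$ gives
\[
\int\varphi_1\di\nu_1+\lambda\int\log(\rho\wedge k)\di\nu_1=2\lambda\int\log f\di\nu_1\le M+2\lambda\int\log f_0\di\nu_0.
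\]
Combine the last two displays, let $k\to\infty$, and take the supremum over $\varphi$ using~\eqref{e:kant}.
\end{proof}

\begin{corollary}[Main estimate]\label{c:master}
Assume $\BE(\cc,N)$. If $\mu_0,\mu_1\in\Prob_2(X)$ and $\nu_i=\sH_{\eta(i)}\mu_i$, then
\begin{equation}\label{e:master}
\frac12\,W_2^2(\nu_0,\nu_1)+\lambda\big(\Ent(\nu_1)-\Ent(\nu_0)\big)\le\frac{W_2^2(\mu_0,\mu_1)}{2R_\eta}+K_\eta.
\end{equation}
\end{corollary}

\begin{proof}
The space is admissible by Corollary~\ref{c:growth}, so Proposition~\ref{p:known} applies. Integrating~\eqref{e:har} against an optimal plan from $\mu_0$ to $\mu_1$ gives~\eqref{e:dualhyp}, with $M$ equal to the right-hand side of~\eqref{e:master}.
\end{proof}

\section{Entropic inequalities in metric-measure spaces}\label{s:ent}

\subsection{The dimension-free equivalence}

\begin{theorem}[Entropic inequalities]\label{t:main}
Let $(X,\sd,\m)$ satisfy {\rm(P.1)}, {\rm(P.2)}, {\rm(P.4)} and {\rm(P.5)}. The following are equivalent.
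\begin{enumerate}
\item The space satisfies $\BE(\cc,\infty)$.
\item The space is admissible, and~\eqref{i:EVI} holds for all $\mu_0,\mu_1\in\Dom(\Ent)$ and $t_0,t_1\ge0$.
\item The space is admissible, $(\sH_t)$ extends to $\Prob_2(X)$ so that~\eqref{i:K} holds, and
\begin{equation}\label{e:heated}
\begin{split}
\Ent(\sH_{t+h}\mu_s)&\le(1-s)\,\Ent(\sH_t\mu_0)+s\,\Ent(\sH_t\mu_1)\\
&\quad+\frac{s(1-s)}{2h}\left(\frac{W_2^2(\mu_0,\mu_1)}{\RI(t,t+h)}-W_2^2(\sH_t\mu_0,\sH_t\mu_1)\right)
\end{split}
\end{equation}
for all $t\ge0$, $h>0$ and all $W_2$-geodesics $(\mu_s)_{s\in[0,1]}$ with $\mu_0,\mu_1\in\Dom(\Ent)$.
\end{enumerate}
In this case, \eqref{i:EVI} holds for all $\mu_0,\mu_1\in\Prob_2(X)$ and $t_0,t_1\ge0$ such that $\nu_0,\nu_1\in\Dom(\Ent)$.
\end{theorem}

\begin{proof}
\textit{Proof of} (i)$\,\Rightarrow\,$(ii) \textit{and of the last assertion}. Admissibility is Corollary~\ref{c:growth}. Inequality~\eqref{i:EVI} is symmetric in the two indices, so we assume $t_0\le t_1$. For $t_0=t_1$ it reduces to~\eqref{i:K}. For $0<t_0<t_1$ it is~\eqref{e:master} with $\lambda=t_1-t_0$ and $\eta(s)=t_0+\lambda s$. The case $0=t_0<t_1$ follows by letting $t_0\downarrow0$, thanks to Proposition~\ref{p:known} and Lemma~\ref{l:cont}.

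\smallskip
\textit{Proof of} (i)$\,\Rightarrow\,$(iii). We argue as in~\cite{DS08,S22}. Apply~\eqref{i:EVI} to $\mu_i$ at time $t$ and $\mu_s$ at time $t+h$. Add the inequalities for $i=0$ and $i=1$ with weights $1-s$ and $s$. For any three measures,
\begin{equation}\label{e:three}
(1-s)\,W_2^2(\sigma_0,\sigma)+s\,W_2^2(\sigma,\sigma_1)\ge s(1-s)\,W_2^2(\sigma_0,\sigma_1),
\end{equation}
with equality for $(\sigma_0,\sigma,\sigma_1)=(\mu_0,\mu_s,\mu_1)$. This gives~\eqref{e:heated}.

\smallskip
\textit{Proof of} (ii)$\,\Rightarrow\,$(i) \textit{and} (iii)$\,\Rightarrow\,$(i). Both conditions contain~\eqref{i:K} on $\Dom(\Ent)$; in (ii), take $t_0=t_1$. Now use Proposition~\ref{p:known}.
\end{proof}

\begin{remark}[(P.5) cannot be omitted]\label{r:SL}
The space $[0,1]\cup[2,3]\subset\R$ with Lebesgue measure satisfies (P.1)--(P.4) and~\eqref{i:BE} with $\cc=1$. The measures $\mu_0=((1-\eps)\chi_{[0,1]}+\eps\chi_{[2,3]})\m$ and $\mu_1=\chi_{[0,1]}\m$ are stationary. We have $W_2^2(\mu_0,\mu_1)\le4\eps$ and $\Ent(\mu_0)-\Ent(\mu_1)\le\eps\log\eps$. So, whatever $\cc$ is, \eqref{i:EVI} with $t_0=0$ and $t_1=1$ fails for small $\eps$.
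\end{remark}

\subsection{The finite-dimensional equivalence}

The equivalence of (i) and (iii) below is Kuwada's space-time duality~\cite{K15}. There it is proved for geodesic spaces, under additional regularity of the semigroup or of the Wasserstein geodesics. Our proof of (iii)$\,\Rightarrow\,$(i) follows his idea.

\begin{theorem}[Dimensional entropic inequalities]\label{t:dim}
Let $C\ge1$ and $N\in(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item The space satisfies $\BE(C,N)$.
\item The space is admissible, and~\eqref{i:EVIN} holds for all $\mu_0,\mu_1\in\Dom(\Ent)$ and $t_0,t_1\ge0$.
\item The space is admissible and, for all $\mu_0,\mu_1\in\Dom(\Ent)$ and $t_0,t_1\ge0$,
\begin{equation}\label{e:st}
W_2^2(\sH_{t_0}\mu_0,\sH_{t_1}\mu_1)\le C^2\,W_2^2(\mu_0,\mu_1)+2N\big(\sqrt{t_1}-\sqrt{t_0}\big)^2.
\end{equation}
\end{enumerate}
In this case, \eqref{e:st} holds on all of $\Prob_2(X)$, and so does~\eqref{i:EVIN} whenever $\nu_0,\nu_1\in\Dom(\Ent)$.
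\end{theorem}

\begin{proof}
\textit{Proof of} (i)$\,\Rightarrow\,$(ii). Let $\mu_0,\mu_1\in\Prob_2(X)$. By Proposition~\ref{p:known} and Lemma~\ref{l:cont}, it suffices to treat $t_0,t_1>0$. Put $q=\U_N(\nu_1)/\U_N(\nu_0)$, so that $\Ent(\nu_0)-\Ent(\nu_1)=N\log q$. Exchanging the indices if necessary, we assume $t_1/q\ge t_0q$. For $0<p<q$, let
\[
\lambda=\frac{t_1}p-t_0p>0,\qquad\alpha(s)=1-s+sp,\qquad\beta(s)=(1-s)t_0+\frac{st_1}p,\qquad\eta=\alpha\beta.
\]
Then $\eta>0$, $\eta(i)=t_i$ and $\alpha\dot\beta-\dot\alpha\beta=\lambda$. Hence $\dot\eta-\lambda=2\dot\alpha\beta$ and
\[
K_\eta=N\int_0^1\frac{\dot\alpha^2\beta}\alpha\di s=N\int_0^1\left(\dot\alpha\dot\beta-\lambda\,\frac{\dot\alpha}\alpha\right)\di s=N\left(t_0(1-p)+t_1\Big(1-\frac1p\Big)-\lambda\log p\right).
\]
Inserting this in~\eqref{e:master} and letting $p\uparrow q$, we get~\eqref{i:EVIN}.

\smallskip
\textit{Proof of} (ii)$\,\Rightarrow\,$(iii). Use $t_0q+t_1/q\ge2\sqrt{t_0t_1}$.

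\smallskip
\textit{Proof of} (iii)$\,\Rightarrow\,$(i). The case $t_0=t_1$ gives $\BE(C,\infty)$, and then~\eqref{e:st} extends to $\Prob_2(X)$ by density. Let $f\in\Lip_b(X)\cap L^2$ with $|\D^*f|\in L^2$, and set
\[
F(t,x)=\sP_tf(x),\qquad\Phi(t,x)=\sP_t(|\D^*f|^2)(x).
\]
By~\eqref{e:feller} and~\eqref{e:equi}, these functions are continuous on $(0,\infty)\times X$.

Let $t,t'>0$ and $t_s=(1-s)t+st'$, and let $\gamma$ be an $\ell$-Lipschitz curve from $x$ to $y$. By~\eqref{e:st}, the curve $s\mapsto\sH_{t_s}\delta_{\gamma_s}$ is Lipschitz, with squared speed at most $C^2\ell^2+N(t'-t)^2/2t_s$. We apply~\eqref{e:lis} to this curve in two ways.

First, for constant $\gamma$, we find that $F(\cdot,x)$ is locally Lipschitz on $(0,\infty)$, uniformly in $x$. Thus $\Delta\sP_rf\in L^2\cap L^\infty$ for all $r>0$. By~\eqref{e:feller} and~\eqref{e:equi}, the function $\Delta\sP_tf=\sP_{t-r}\Delta\sP_rf$ is jointly continuous for $t>r$, and hence it equals $\partial_tF$ everywhere.

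Second, letting $\ell\downarrow\sd(x,y)$, we find that, as $(t',y)\to(t,x)$,
\[
|F(t',y)-F(t,x)|\le\big(\Phi(t,x)^{1/2}+o(1)\big)\left(C^2\,\sd^2(x,y)+\frac N{2t}\,(t'-t)^2\right)^{1/2}.
\]
Fix $\theta\ge0$ and let $y\to x$ along a sequence realizing $|\D\sP_tf|(x)$. Take $t'=t\pm\theta\,\sd(x,y)$, with the sign for which the increments in space and in time add up. We obtain
\[
\big(|\D\sP_tf|(x)+\theta\,|\Delta\sP_tf|(x)\big)^2\le\Phi(t,x)\left(C^2+\frac{N\theta^2}{2t}\right).
\]
Optimizing in $\theta$ gives $C^{-2}|\D\sP_tf|^2+\frac{2t}N(\Delta\sP_tf)^2\le\sP_t(|\D^*f|^2)$.

Finally, each $f\in W^{1,2}$ is the $L^2$-limit of functions $f_k$ as above with $|\D^*f_k|\to|\nabla f|$ in $L^2$, see~\cite[Section~2.7]{S22}. Since $\sP_t$ is bounded from $L^2$ to $\Dom(\Delta)$, we can pass to the limit and get (i).
\end{proof}

Apply~\eqref{i:EVIN} to $\mu_i$ at time $0$ and $\mu_s$ at time $h$, and use~\eqref{e:three}. This gives the dimensional form of~\eqref{e:heated} at $t=0$.

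\begin{corollary}[Heated concavity of $\U_N$]
Assume $\BE(C,N)$ with $N<\infty$. If $(\mu_s)$ is a $W_2$-geodesic with $\mu_0,\mu_1\in\Dom(\Ent)$, then for all $h>0$
\[
(1-s)\,\U_N(\mu_0)+s\,\U_N(\mu_1)\le\U_N(\sH_h\mu_s)\left(1+\frac{C^2-1}{2Nh}\,s(1-s)\,W_2^2(\mu_0,\mu_1)\right).
\]
\end{corollary}

In terms of the entropy, the error term grows like $\log(1/h)$ as $h\to0^+$, instead of $1/h$.

\subsection{Finite dimension and doubling}

\begin{theorem}[Doubling]\label{t:doub}
\leavevmode
\begin{enumerate}
\item If $\BE(C,N)$ holds with $N<\infty$, then $\m$ is doubling.
\item If $\BE(C,\infty)$ holds and $\m$ is doubling, then for every $C'>C$ there is $N<\infty$ such that $\BE(C',N)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x\in X$. All constants below are independent of $x$ and $t$. Let $V(r)=\m(B_r(x))$ and let $\sigma_r$ be the normalized restriction of $\m$ to $B_r(x)$. Set
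\[
E(t)=\Ent(\sH_t\delta_x),\qquad M(t)=\frac1t\,W_2^2(\sH_t\delta_x,\delta_x).
\]
By~\eqref{e:gibbs}, for every $a>0$,
\begin{equation}\label{e:low}
-E(t)\le aM(t)+\log\int e^{-a\,\sd^2(x,\cdot)/t}\di\m.
\end{equation}

\textit{Proof of} (i). By~\eqref{e:st}, $M\le2N$. Inequality~\eqref{i:EVIN} for $\sigma_r$ at time $0$ and $\delta_x$ at time $t$ gives
\begin{equation}\label{e:vol}
V(r)\le e^{-E(t)}\left(1+\frac{C^2r^2}{2Nt}\right)^N.
\end{equation}
By~\eqref{e:low} with $a=1$ and by~\eqref{e:vol}, there is an integer $k_0=k_0(C,N)$ such that
\[
e^{-E(t)}\le e^{2N}\Big(V(k_0\sqrt t)+\sum_{k\ge k_0}e^{-k^2}\,V((k+1)\sqrt t)\Big)\le e^{2N}\,V(k_0\sqrt t)+\tfrac12\,e^{-E(t)}.
\]
Thus $e^{-E(t)}\le2e^{2N}V(k_0\sqrt t)$. Now use~\eqref{e:vol} with $r=2k_0\sqrt t$.

\smallskip
\textit{Proof of} (ii). Let $\bar E(t)=E(t)+\log V(\sqrt t)$. We have $tM(t)\le2W_2^2(\sH_t\delta_x,\sigma_{\sqrt t})+2t$. So~\eqref{i:EVI}, for $\sigma_{\sqrt t}$ at time $0$ and $\delta_x$ at time $t$, gives $\bar E+M/4\le(C^2+1)/2$. By~\eqref{e:low} with $a=1/8$ and by doubling, $-\bar E\le M/8+A_1$ for a constant $A_1$. Hence $M$ and $|\bar E|$ are bounded. By doubling again, $E(t/2)-E(2t)\le A_2$ for a constant $A_2$.

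Let $0<h\le t$ and $r\in[t/2,t]$. By~\eqref{i:K} and by~\eqref{i:EVI} with $\mu_0=\mu_1=\delta_x$,
\[
W_2^2(\sH_{t+h}\delta_x,\sH_t\delta_x)\le C^2\,W_2^2(\sH_{r+h}\delta_x,\sH_r\delta_x)\le2C^2h\,\big(E(r)-E(r+h)\big).
\]
Since $E$ is non-increasing, $\int_{t/2}^t(E(r)-E(r+h))\di r\le hA_2$. Averaging in $r$, we see that $t\mapsto\sH_t\delta_x$ has speed at most $2C\sqrt{A_2/t}$. By the convexity of $W_2^2$ and the triangle inequality,
\[
W_2(\sH_{t_0}\mu_0,\sH_{t_1}\mu_1)\le C\,W_2(\mu_0,\mu_1)+4C\sqrt{A_2}\,\big|\sqrt{t_1}-\sqrt{t_0}\big|.
\]
Squaring gives~\eqref{e:st} with $C'$ in place of $C$ and a suitable $N$. Theorem~\ref{t:dim} concludes the proof.
\end{proof}

\begin{remark}
One cannot take $C'=C$ in (ii). The interval $[0,1]$ with the measure $e^{-x}\di x$ is doubling and satisfies $\BE(1,\infty)$. But $\BE(1,N)$ means $\mathsf{RCD}^*(0,N)$ by~\cite{EKS15}, and this fails for every finite $N$.

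For spaces that also fit the setting of~\cite{BY26}, Theorem~\ref{t:doub} and~\eqref{e:feller} show that $\BE(C,N)$ holds for some finite $C,N$ if and only if the equivalent conditions of~\cite[Theorem~C]{BY26} hold at all scales. One of these conditions is the Li--Yau inequality.
\end{remark}

\subsection{Convexity along quasi-geodesics}

\begin{theorem}[Convexity of the entropy along quasi-geodesics]\label{t:quasi}
Let $(\mu_s)_{s\in[0,1]}$ be a $W_2$-geodesic with $\mu_0,\mu_1\in\Dom(\Ent)$, and let $L=W_2(\mu_0,\mu_1)$. In each of the two cases below there is an absolutely continuous curve $(\nu_s)_{s\in[0,1]}$ from $\mu_0$ to $\mu_1$, contained in $\Dom(\Ent)$, with
\begin{equation}\label{e:action}
\int_0^1|\dot\nu_s|^2\di s\le C^2L^2
\end{equation}
and with the stated property.
\begin{enumerate}
\item If $\BE(C,N)$ holds with $N\in(0,\infty]$, then $s\mapsto\U_N(\nu_s)$ is concave.
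\item If $\BE(\cc,\infty)$ holds, $T>0$ and $C=\sup_{[0,T]}\cc$, then $s\mapsto\Ent(\nu_s)+\kappa L^2s^2$ is convex, where $\kappa=\big(\RI(0,T)^{-1}-1\big)^+/2T$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $L>0$. We put $\kappa=0$ in case (i) and $N=\infty$ in case (ii), and we define $\Psi_s(\mu)=\U_N(\mu)-\kappa L^2s^2$.

\smallskip
\textit{Step 1: the concave envelope}. The function $\psi(s)=\Psi_s(\mu_s)$ is upper semicontinuous on $[0,1]$ and finite at $0$ and $1$. Let $\ell$ be its least concave majorant. Then $\ell$ is finite and continuous, and it agrees with $\psi$ at $0$ and $1$. It is affine on the closure of each component of the open set $O=\{\psi<\ell\}$. If $N<\infty$, then $\ell>0$. In all cases, $\mu_s\in\Dom(\Ent)$ for $s\notin O$.

\smallskip
\textit{Step 2: the curve}. Let $s$ belong to a component $(a,b)$ of $O$. We claim that $\Psi_s(\sH_t\mu_s)\ge\ell(s)$ for some $t>0$, and that $t=T$ works in case (ii).

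In case (ii), put $r=(s-a)/(b-a)$. Inequality~\eqref{e:heated}, for the geodesic restricted to $[a,b]$, gives
\[
\Ent(\sH_T\mu_s)\le(1-r)\,\Ent(\mu_a)+r\,\Ent(\mu_b)+\kappa L^2(s-a)(b-s).
\]
This is the claim, because $(s-a)(b-s)=(1-r)a^2+rb^2-s^2$.

In case (i), \eqref{i:EVI} gives $\Ent(\sH_t\mu_s)\le\Ent(\sigma)+C^2W_2^2(\sigma,\mu_s)/2t$ for every $\sigma\in\Dom(\Ent)$. Hence $\U_N(\sH_t\mu_s)\to\sup\U_N$ as $t\to\infty$. The entropy is strictly convex for linear interpolation and $\mu_a\ne\mu_b$, so at most one of $\mu_a,\mu_b$ maximizes $\U_N$. Thus $\ell(s)<\sup\U_N$, and the claim follows.

By Lemma~\ref{l:cont}, there is $\tau(s)>0$ with $\Psi_s(\sH_{\tau(s)}\mu_s)=\ell(s)$, and $\tau(s)\le T$ in case (ii). Put $\tau=0$ outside $O$, and let $\nu_s=\sH_{\tau(s)}\mu_s$. Then $\Psi_s(\nu_s)=\ell(s)$ for all $s\in[0,1]$, which is the asserted concavity or convexity.

\smallskip
\textit{Step 3: the action}. Let $0=s_0<\dots<s_n=1$, $h_k=s_{k+1}-s_k$ and $\tau_k=\tau(s_k)$. We show that
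\[
S=\sum_{k=0}^{n-1}\frac{W_2^2(\nu_{s_k},\nu_{s_{k+1}})}{h_k}\le C^2L^2.
\]
Refining the partition does not decrease $S$. So we may add to it the endpoints of every component of $O$ that it meets. Then, whenever $\tau_k>0$, the interval $[s_{k-1},s_{k+1}]$ lies in the closure of one component, and $\ell$ is affine there.

For a function $g$ on $[0,1]$, write
\[
\partial^2_kg=\frac{g(s_{k+1})-g(s_k)}{h_k}-\frac{g(s_k)-g(s_{k-1})}{h_{k-1}}.
\]
Apply~\eqref{i:EVIN} if $N<\infty$, or~\eqref{i:EVI} if $N=\infty$, to $\mu_{s_k}$ at time $\tau_k$ and $\mu_{s_{k+1}}$ at time $\tau_{k+1}$. Divide by $h_k$ and sum over $k$. We have $W_2(\mu_{s_k},\mu_{s_{k+1}})=h_kL$, $\RI(\tau_k,\tau_{k+1})^{-1}\le C^2$ and $\tau_0=\tau_n=0$. Collecting the coefficient of each $\tau_k$, we get
\[
S\le C^2L^2-2N\sum_{k=1}^{n-1}\frac{\tau_k}{\ell(s_k)}\,\partial_k^2\ell\qquad\text{if }N<\infty,
\]
and
\[
S\le C^2L^2-2\sum_{k=1}^{n-1}\tau_k\,\partial_k^2(\ell+\kappa L^2s^2)\qquad\text{if }N=\infty.
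\]
Now $\tau_k\,\partial_k^2\ell=0$ for every $k$, and $\partial_k^2(s^2)\ge0$. Hence $S\le C^2L^2$. Since the partition is arbitrary, the classical criterion of F.~Riesz shows that $(\nu_s)$ is absolutely continuous and satisfies~\eqref{e:action}.
\end{proof}

\begin{remark}[No converse for $C>1$]\label{r:cone}
Let $X$ be the flat cone of total angle $2\pi\beta$, with $\beta>1$, endowed with the area measure. The map $(r,\vartheta)\mapsto(r,\beta\vartheta)$ from $\R^2$ to $X$ stretches distances by a factor between $1$ and $\beta$, and it multiplies the measure by a constant. Transporting Euclidean geodesics by this map, we see that the conclusion of Theorem~\ref{t:quasi}(i) holds on $X$ with $C=\beta$ and $N=2$.

On the other hand, let $f=g(r)\cos(\vartheta/\beta)$, with $g\in C_c^\infty((0,\infty))$ non-negative and not identically zero. Separation of variables shows that $\sP_tf$ behaves like a positive multiple of $r^{1/\beta}\cos(\vartheta/\beta)$ at the vertex. So $\sP_tf$ is not Lipschitz, and $\BE(\cc,\infty)$ fails for every $\cc$.
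\end{remark}

\section{Application to Carnot groups and sub-Riemannian manifolds}\label{s:app}

\subsection{Carnot groups}

Let $\G$ be a Carnot group of homogeneous dimension $Q$, with its Carnot--Carath\'eodory distance and a Haar measure $\m$. It is an admissible geodesic space, and $\Gamma(f)=\sum_j(X_jf)^2$ for an orthonormal basis $(X_j)$ of the first layer. By~\cite{M08}, there is a least constant $C_\G\ge1$ such that $\BE(C_\G,\infty)$ holds, see also~\cite[Theorem~5.18]{S22}.

\begin{theorem}[Exact range on Carnot groups]\label{t:carnot}
A Carnot group satisfies $\BE(C,N)$ if and only if $C\ge C_\G$ and $N\ge Q$.

In particular, \eqref{i:EVIN} holds with $C=C_\G$ and $N=Q$, and neither number can be lowered. Any two measures $\mu_0,\mu_1\in\Dom(\Ent)$ are joined by a curve of action at most $C_\G^2W_2^2(\mu_0,\mu_1)$ along which $e^{-\Ent/Q}$ is concave.
\end{theorem}

\begin{proof}
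Let $p_t$ be the heat kernel at the identity $\mathsf o$. By dilation, $\Ent(p_t\m)=\Ent(p_1\m)-\frac Q2\log t$, and the Fisher information of $p_t$ is proportional to $1/t$. The entropy dissipation formula~\cite[Proposition~4.22]{AGS14} then gives the known identity (see also~\cite{BB16})
\begin{equation}\label{e:fisher}
\int\frac{\Gamma(p_t)}{p_t}\di\m=\frac Q{2t}.
\end{equation}

\textit{Step 1: sufficiency}. By density and left-invariance, it is enough to prove~\eqref{i:BEN} with $C=C_\G$ and $N=Q$ at the point $\mathsf o$, for $f\in C_c^\infty(\G)$.

Let $\iota$ be the automorphism of $\G$ acting as $(-1)^k$ on the $k$-th layer. It preserves $\m$, and $X_j(f\circ\iota)=-(X_jf)\circ\iota$. Hence it commutes with $\Delta$ and $\sP_t$. Write $f=f_++f_-$ with $f_\pm\circ\iota=\pm f_\pm$. The functions $X_j\sP_tf_+$, $\Delta\sP_tf_-$ and $\sP_t\Gamma(f_+,f_-)$ are odd under $\iota$, so they vanish at $\mathsf o$. Therefore
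\[
\Gamma(\sP_tf)(\mathsf o)=\Gamma(\sP_tf_-)(\mathsf o)\le C_\G^2\,\sP_t\Gamma(f_-)(\mathsf o).
\]
By the Cauchy--Schwarz inequality and~\eqref{e:fisher},
\[
(\Delta\sP_tf(\mathsf o))^2=\left(\int\Gamma(f_+,p_t)\di\m\right)^2\le\frac Q{2t}\,\sP_t\Gamma(f_+)(\mathsf o).
\]
We conclude because $\sP_t\Gamma(f)(\mathsf o)=\sP_t\Gamma(f_+)(\mathsf o)+\sP_t\Gamma(f_-)(\mathsf o)$.

\smallskip
\textit{Step 2: necessity}. The bound $C\ge C_\G$ holds by the definition of $C_\G$. Take $f=\log(1+p_t/\eps)\in W^{1,2}$. Both sides of~\eqref{i:BEN} are continuous, so the inequality holds at $\mathsf o$ and gives
\[
\frac{2t}N\left(\int\frac{\Gamma(p_t)}{p_t+\eps}\di\m\right)^2\le\int\frac{p_t\,\Gamma(p_t)}{(p_t+\eps)^2}\di\m.
\]
As $\eps\downarrow0$, both integrals increase to $Q/2t$. Hence $N\ge Q$.

The remaining assertions follow from Theorems~\ref{t:dim} and~\ref{t:quasi}.
\end{proof}

Theorem~\ref{t:carnot} covers, for instance, the Engel group, which satisfies no Measure Contraction Property~\cite{BR25}.

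\subsection{Sub-Riemannian manifolds}

Consider a complete connected sub-Riemannian manifold, possibly of varying rank, with a smooth positive measure. Its Cheeger energy is the horizontal Dirichlet energy, and (P.5) holds, see~\cite[Section~11]{HK00} and~\cite{LLP23}.

Baudoin--Yang prove $|\nabla\sP_tf|\le\cc(t)\,\sP_t|\nabla f|$, which implies $\BE(\cc,\infty)$ by Jensen's inequality, in the following cases~\cite[Theorems~A, B, 8.6, 8.10 and Proposition~8.7]{BY26}:
\begin{itemize}
\item[(a)] compact manifolds, Grushin spaces and connected Lie groups of polynomial growth, with $\cc$ constant and with a doubling measure;
\item[(b)] arbitrary connected Lie groups, with $\cc(t)=Ce^{Ct}$.
\end{itemize}
Here Lie groups carry a left-invariant structure and a left Haar measure. Our results therefore give the following.

\begin{corollary}[Entropic inequalities on sub-Riemannian manifolds]
The spaces in {\rm(a)} and {\rm(b)} satisfy~\eqref{i:EVI}, \eqref{e:heated} and the conclusion of Theorem~\ref{t:quasi}{\rm(ii)}. The spaces in {\rm(a)} also satisfy~\eqref{i:EVIN} and the conclusion of Theorem~\ref{t:quasi}{\rm(i)}, for some finite $C$ and $N$.
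\end{corollary}

\end{document}
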